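# The sharp modulus of continuity for periodic approximation of Lyapunov exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backes and Dragičević proved that the exceptional Lyapunov exponents of a Hölder continuous quasi-compact operator cocycle over a hyperbolic base are limits of exponents of periodic orbits. We replace Hölder continuity by an optimal condition. Over an infinite mixing subshift of finite type, periodic approximation holds for all cocycles with modulus of continuity $e^{-\varphi(\log 1/r)}$ if and only if $\sum_k\varphi(T_k)/T_k=\infty$, where $T_{k+1}=e^{T_k}$. Here $\varphi$ is assumed to be nondecreasing and $\varphi(t)/t$ nonincreasing. When the series converges, we construct an $\mathrm{SL}(2,\mathbb R)$ cocycle whose exponent vanishes for every ergodic measure except a single aperiodic one. The positive result also holds when the cocycle is continuous only from a strong to a weak norm, as is typical for transfer operators.

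## 1. Introduction

### 1.1 Setting

Let $f$ be a homeomorphism of a compact metric space $(M,d)$ with the *Anosov closing property*. This means that there are $C_1,\varepsilon_0,\theta>0$ such that, whenever $d(x,f^nx)<\varepsilon_0$, some point $p=f^np$ satisfies

$$d(f^jx,f^jp)\le C_1e^{-\theta\min(j,n-j)}d(x,f^nx),\qquad 0\le j\le n. \tag{1}$$

Let $\mu$ be an ergodic invariant Borel probability measure. Let $\mathcal B$ be a real Banach space and let $A:M\to L(\mathcal B)$ be bounded. The operators $A(x)$ need not be injective. Put $A^n(x)=A(f^{n-1}x)\cdots A(x)$. In the settings considered below, the limits

$$\lambda_1(\mu)=\lim \tfrac1n\log\|A^n(x)\|,\qquad \kappa(\mu)=\lim\tfrac1n\log\|A^n(x)\|_{\rm ic}$$

exist almost everywhere. Here $\|T\|_{\rm ic}$ is the infimum of the $r$ for which finitely many balls of radius $r$ cover the image of the unit ball.

The cocycle is *quasi-compact* if $\kappa(\mu)<\lambda_1(\mu)$. It then has *exceptional exponents* $\gamma_1(\mu)\ge\gamma_2(\mu)\ge\cdots>\kappa(\mu)$, listed with multiplicity, which can accumulate only at $\kappa(\mu)$.

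For $p=f^np$, let $\mu_p$ be the invariant probability measure on the orbit of $p$. Its exceptional exponents $\gamma_i(p)$ are the numbers $\frac1n\log|z|$, where $z$ runs over the eigenvalues of $A^n(p)$ outside the essential spectral radius, with algebraic multiplicity. Spectra always refer to the complexification.

### 1.2 Previously known results

Kalinin [Ka] proved that the exponents of a Hölder $\mathrm{GL}(m,\mathbb R)$ cocycle are limits of periodic exponents. Backes [Ba] extended this to non-invertible matrices. Backes and Dragičević [BD, Theorem 2.5] proved it for the exceptional exponents of quasi-compact cocycles that are Hölder in operator norm.

Kalinin and Sadovskaya [KS1] showed that quasi-compactness cannot be omitted. Versions over non-uniformly hyperbolic bases are due to Kalinin and Sadovskaya [KS2] and, with horseshoes, to Zou and Cao [ZC]. All these approximation theorems assume Hölder continuity in operator norm.

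Two recent results concern lower regularity.

* Bochi [Bo] showed that continuity is not enough. For $c>\epsilon>0$ he constructed a continuous $\mathrm{SL}(2,\mathbb R)$ cocycle over the doubling map with exponent $c$ for one Sturmian measure and at most $\epsilon$ for all other ergodic measures. His theorem gives no modulus of continuity.
* Backes, Rilho Lemos and Rocha [BLR] proved periodic approximation for continuous $\mathrm{GL}(m,\mathbb R)$ cocycles under the structural assumption that continuous invariant holonomies exist.

To my knowledge, no modulus weaker than every Hölder modulus was known to suffice, and no explicit modulus was known to fail. We find the exact threshold.

### 1.3 New results

A *gauge* is a nondecreasing unbounded function $\varphi:(0,\infty)\to(0,\infty)$ such that $\psi(t):=\varphi(t)/t$ is nonincreasing. A gauge satisfies

$$\varphi(st)\ge s\varphi(t)\quad(0<s\le1),\qquad \varphi(t+h)\le\varphi(t)+h\psi(t)\quad (h\ge0). \tag{2}$$

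We call $A$ *$\varphi$-continuous* if there is $C$ such that $\|A(x)-A(y)\|\le Ce^{-\varphi(t)}$ whenever $d(x,y)\le e^{-t}$. Only large $t$ matter. Hölder continuity corresponds to $\varphi(t)=\alpha t$.

Let $N(t)$ be the least number of Borel sets of diameter at most $e^{-t}$ that cover $M$. We call $\varphi$ *admissible* for $M$ if there is a sequence $(t_k)$ with

$$t_1\ge1,\qquad t_{k+1}\ge2t_kN(t_k),\qquad \sum_k\psi(t_k)=\infty. \tag{3}$$

Hölder gauges are admissible for every $M$. Put $T_1=1$ and $T_{k+1}=e^{T_k}$. If $M$ has finite upper box dimension, as subshifts and compact subsets of manifolds do, then $\varphi$ is admissible whenever

$$\sum_{k}\frac{\varphi(T_k)}{T_k}=\infty. \tag{$\star$}$$

Indeed, $N(t)\le e^{Ct}$ for large $t$, so $t_k=T_{2k+k_0}$ satisfies the growth condition in (3) when $k_0$ is large. The series in (3) then diverges because $\psi$ is monotone.

We treat two kinds of cocycles.

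**(S)** $\mathcal B$ is arbitrary and $A$ is $\varphi$-continuous. Put $\kappa_*=\kappa(\mu)$.

**(W)** $\mathcal B$ has separable dual and carries a second norm $|\cdot|\le\|\cdot\|$. Each map $x\mapsto A(x)v$ is Borel measurable, and there are $a,b>0$ such that

$$
\begin{gathered}
\|A(x)v\|\le a\|v\|+b|v|,\qquad |A(x)v|\le b|v|,\\
|(A(x)-A(y))v|\le b\,e^{-\varphi(t)}\|v\|\quad\text{if } d(x,y)\le e^{-t}.
\end{gathered} \tag{4}
$$

Put $\kappa_*=\max(\kappa(\mu),\log a)$. In this case $A$ need not be norm continuous at any point.

**Theorem A.** *Let $\varphi$ be admissible. Suppose that $A$ satisfies (S) or (W) and is quasi-compact with respect to $\mu$. Then there are periodic points $p_k=f^{n_k}p_k$ such that $\mu_{p_k}\to\mu$ weakly and*

$$\gamma_i(p_k)\to\gamma_i(\mu)\qquad\text{for every } i \text{ with }\gamma_i(\mu)>\kappa_*.$$

*More precisely, suppose that $\rho>\kappa_*$ is not an exponent of $\mu$, and put $D(\rho)=\#\{i:\gamma_i(\mu)>\rho\}$. For all large $k$, the operator $A^{n_k}(p_k)$ has no spectrum on the circle $|z|=e^{\rho n_k}$. Its spectrum outside that circle consists of eigenvalues of total algebraic multiplicity $D(\rho)$.*

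Case (S) with $\varphi(t)=\alpha t$ contains the main theorem of [BD].

On two-sided subshifts we use the metric $d(x,y)=e^{-\min\{|i|:\,x_i\ne y_i\}}$.

**Theorem B.** *Let $\varphi$ be a gauge for which $(\star)$ fails, and let $\Sigma$ be an infinite mixing subshift of finite type. There are a $\varphi$-continuous map $A:\Sigma\to\mathrm{SL}(2,\mathbb R)$ and a non-periodic ergodic measure $\mu$ such that $\lambda_1(\mu)>0$, while $\lambda_1(\nu)=0$ for every ergodic $\nu\ne\mu$.*

Together the two theorems give a characterization.

**Corollary C.** *Over an infinite mixing subshift of finite type, the following are equivalent for a gauge $\varphi$.*

1. *Condition $(\star)$ holds.*
2. *For every ergodic measure and every $\varphi$-continuous quasi-compact cocycle on any Banach space, the exceptional exponents are limits of periodic exponents.*
3. *The same holds for every $\varphi$-continuous $\mathrm{SL}(2,\mathbb R)$ cocycle.*

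For example, let $\log^*$ be the iterated logarithm, defined as the piecewise linear function with $\log^*T_k=k$. For $\beta>0$, the function $t/(\log^*t)^\beta$ agrees with a gauge for large $t$. Thus the modulus

$$\omega(r)=r^{\,1/(\log^*|\log r|)^{\beta}}$$

guarantees periodic approximation **if and only if $\beta\le1$**.

So Hölder continuity can be weakened even in Kalinin's matrix theorem. On the other hand, the example with $\beta=2$ is Dini continuous, is log-Hölder of every order, and has modulus $\exp(-|\log r|^s)$ for every $s<1$. Moreover, all its other exponents are exactly zero, whereas those in [Bo] are shown to be small.

Section 4 applies case (W) to transfer operators of expanding maps.

**Origins of the methods.** Closing an orbit segment that returns to a Pesin set is the strategy of [Ka, BD]. The new step is the selection of scales in Section 2, which uses integrability of return times in place of temperedness. The two-norm estimate in Section 3 adapts an idea of Keller and Liverani [KL]. In Theorem B, exchanging the expanding and contracting directions by small perturbations is the Mañé–Bochi mechanism. Exponentially small shears were used for this purpose by Bocker and Viana [BV].

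## 2. A recurrence lemma

In Sections 2 and 3, $\varphi$ is admissible and $(t_k)$ is as in (3). Replacing $\varphi(t)$ by $\min(\varphi(t),t)$ preserves all hypotheses, so we assume $\psi\le1$. By (2), $\varphi$ is then 1-Lipschitz.

**Lemma 1.** *If $\tau\ge0$ is $\mu$-integrable and $\eta>0$, then*

$$\liminf_{k\to\infty}\ \mu\{x:\ \tau(f^lx)>\eta\,\varphi(t_k+|l|)\text{ for some integer } |l|\le t_{k+1}\}=0 .$$

*Proof.* The function $F(s)=\mu\{\tau>\eta s/2\}$ is nonincreasing and integrable on $(0,\infty)$. Put

$$\beta_k=\frac{\varphi(t_{k+1})-\varphi(t_k)}{t_{k+1}}\ge0 .$$

Since $t_{k+1}\ge2t_k$, we have $\beta_k\ge\psi(t_{k+1})-\frac12\psi(t_k)$. Hence $\sum\beta_k=\infty$.

For $1\le l\le t_{k+1}$ we have $\beta_kl\le\psi(t_{k+1})l\le\varphi(l)$, and so $\varphi(t_k)+\beta_kl\le2\varphi(t_k+l)$. By invariance of $\mu$, the measure in the statement is at most $F(\varphi(t_k))+2s_k$, where

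$$s_k=\sum_{1\le l\le t_{k+1}}F(\varphi(t_k)+\beta_kl).$$

Monotonicity of $F$ gives $\beta_ks_k\le\int_{\varphi(t_k)}^{\varphi(t_{k+1})}F$. Therefore $\sum\beta_ks_k<\infty$, which forces $\liminf s_k=0$. Finally, $F(\varphi(t_k))\to0$. ∎

**Lemma 2.** *Let $\Lambda$ be a Borel set with $\mu(\Lambda)>0$, and let $0<c\le1$. There are arbitrarily large $t$ for which one can find a point $x$ and an integer $n\ge\sqrt t$ with the following properties.*

1. *$x,f^nx\in\Lambda$ and $d(x,f^nx)\le e^{-t}$.*
2. *Put $u_i=\varphi(t+\min(i,n-i))$. For each $0\le i\le n$ there is an integer $m$ with $cu_i<m\le2cu_i$ and $f^{i+m}x\in\Lambda$.*

*Proof.* Let $\tau$ be the first return time on $\Lambda$, extended by $0$ outside $\Lambda$. It is integrable by Kac's lemma. Put $\eta=c/4$. By Lemma 1, there are arbitrarily large $t=t_k$ for which the set

$$\Gamma=\{x\in\Lambda:\ \tau(f^lx)\le\eta\,\varphi(t+|l|)\text{ for all }|l|\le t_{k+1}\}$$

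has measure at least $\mu(\Lambda)/2$. Some Borel set $E\subset\Gamma$ of diameter at most $e^{-t}$ then has $\mu(E)\ge\mu(\Lambda)/(2N(t))$.

Let $q=\lceil\sqrt t\,\rceil$. The sets $f^{-jq}E$ with $0\le j\le2N(t)/\mu(\Lambda)$ cannot be pairwise disjoint. Hence there are $x$ and $n$ with $x,f^nx\in E$ and, when $t$ is large,

$$q\le n\le 2qN(t)/\mu(\Lambda)\le tN(t).$$

This proves the first assertion. It also shows that $t+n\le t_{k+1}$.

Fix $i$ and write $u=u_i\le t+n$. Let $l\ge0$ be the largest integer with $l\le i+cu$ and $f^lx\in\Lambda$. Put $h=\tau(f^lx)$ and $\delta(l)=\min(|l|,|n-l|)$. We have $\delta(l)\le t+n\le t_{k+1}$. Since both $x$ and $f^nx$ lie in $\Gamma$,

$$h\le\eta\,\varphi(t+\delta(l))<\infty .$$

From $l\le i+cu<l+h$ we get $|l-i|\le u+h$. The functions $\delta$ and $\varphi$ are 1-Lipschitz, so $h\le\eta(2u+h)$. Thus $h\le4\eta u=cu$, and $m=l+h-i$ has the required properties. ∎

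## 3. Proof of Theorem A

### 3.1 The multiplicative ergodic theorem

We use the semi-invertible multiplicative ergodic theorem in the following form.

**Fact.** *Let $\rho>\kappa(\mu)$ not be an exponent. On an invariant Borel set $M_0$ of full measure there are projections $P(x)$ of rank $D(\rho)$ with the following properties.*

* *$A(x)P(x)=P(fx)A(x)$, and $A(x)$ maps $\operatorname{im}P(x)$ isomorphically onto $\operatorname{im}P(fx)$. Thus $A^k(x)$ is defined on $\operatorname{im}P(x)$ for all $k\in\mathbb Z$.*
* *$P$ is norm continuous on compact sets of measure arbitrarily close to $1$.*
* *Put $Q=I-P$, and let $G_x(k)=A^k(x)Q(x)$ for $k\ge0$ and $G_x(k)=-A^k(x)P(x)$ for $k<0$. There are $\varepsilon>0$ and a finite measurable function $H$ such that*
$$\|G_x(k)\|\le H(x)e^{\rho k-\varepsilon|k|}\qquad(k\in\mathbb Z).$$

Here $P(x)$ projects onto the sum of the Oseledets spaces with exponent greater than $\rho$, along the slow space. In case (S) this is the theorem of [FLQ], with the estimates recorded in [BD, Theorem 2.3, Remark 2.4 and Proposition 3.2].

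In case (W), [GTQ, Theorem A] provides the measurable equivariant splitting and the forward growth rates of vectors. The form above follows by three standard observations.

* The bound for $k\ge0$ follows from the uniform boundedness principle.
* On the finite-dimensional bundle $\operatorname{im}P$, the cocycle is bounded and has finite exponents. Its determinant, and hence the norm of its inverse, is therefore log-integrable. The classical two-sided Oseledets theorem gives the bound for $k<0$.
* The map $P$ is strongly measurable. It takes values in the finite-rank operators, which form a norm-separable set because $\mathcal B^*$ is separable. So $P$ is norm measurable and Lusin's theorem applies.

### 3.2 Normalization

Fix a number $\rho>\kappa_*$ that is not an exponent. Replacing $A$ by $e^{-\rho}A$, we may assume $\rho=0$. Then (4) holds with $0<a<1\le b$ in both cases. In case (S), take $|\cdot|=\|\cdot\|$, $a=1/2$ and $b$ large.

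We complexify both norms by the rule $\|u+iv\|=\sup_\alpha\|u\cos\alpha+v\sin\alpha\|$. This preserves operator norms and the inequalities (4).

Decrease $\varepsilon$ so that $\vartheta:=ae^\varepsilon<1$, and put $K=2be^\varepsilon$. Let $\Lambda_0\subset M_0$ be a compact set of measure close to $1$ on which $P$ is continuous and $H(x)\le H$, for a constant $H\ge1$.

**Lemma 3.** *If $m\ge1$ and $f^my\in\Lambda_0$, then for all $k\in\mathbb Z$ and all $v$,*

$$|G_y(k)v|\le He^{-\varepsilon|k|}\big(\vartheta^m\|v\|+K^m|v|\big).$$

*Proof.* Equivariance gives

$$G_y(k)=G_{f^my}(k-m)A^m(y)+\mathbf 1_{\{0\le k<m\}}A^k(y).$$

Iterating (4) gives $\|A^m(y)v\|\le a^m\|v\|+mb^m|v|$. Hence

$$|G_y(k)v|\le He^{-\varepsilon|k-m|}\big(a^m\|v\|+mb^m|v|\big)+\mathbf 1_{\{0\le k<m\}}b^m|v|.$$

Both $e^{-\varepsilon|k-m|}$ and the indicator are at most $e^{\varepsilon m}e^{-\varepsilon|k|}$. The lemma follows because $m+1\le2^m$. ∎

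Put $C_0=5b/(1-a)$ and $\theta'=\min(\theta,1/2)$. Fix $m_0\ge1$ and $c\in(0,1]$ such that

$$2C_0H\vartheta^{m_0}\le\tfrac12,\qquad K^{2c}\le e^{\theta'/2}. \tag{5}$$

### 3.3 The spectrum at the periodic point

**Proposition 4.** *Let $\Lambda\subset\Lambda_0\cap f^{-m_0}\Lambda_0$ have positive measure. Let $t,x,n$ be as in Lemma 2, and let $p$ be given by (1). If $t$ is large enough, then $A^n(p)$ has no spectrum on the unit circle, and its spectral projection for $\{|z|>1\}$ has the same rank as $P$.*

*Proof.* Throughout, $o(1)$ denotes a quantity that tends to $0$ as $t\to\infty$, uniformly in the other variables. Write $x_j=f^jx$, $P_j=P(x_j)$ and $Q_j=I-P_j$.

*Step 1: a homotopy.* Uniform continuity of $P$ on $\Lambda_0$ gives $\|P_n-P_0\|=o(1)$. The operator $U=P_0P_n+Q_0Q_n$ satisfies

$$UP_n=P_0U,\qquad U-I=(P_0-Q_0)(P_n-P_0).$$

In particular $\|U-I\|=o(1)$. For $s\in[0,1]$ put

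$$B_j^s=(1-s)A(x_j)+sA(f^jp),\qquad U_s=(1-s)U+sI,\qquad S_s=U_sB^s_{n-1}\cdots B^s_0 .$$

Then $S_1=A^n(p)$, while $S_0=UA^n(x)$ commutes with $P_0$. For large $t$, the restriction of $S_0$ to $\ker P_0$ has norm at most $2He^{-\varepsilon n}<1$. Its restriction to $\operatorname{im}P_0$ is invertible, and the inverse satisfies the same bound. So the conclusion holds for $S_0$.

We shall prove that, for large $t$, there is a constant $C$ such that

$$\|v_0\|\le C\|(z-S_s)v_0\|\qquad\text{for all }v_0,\ \ |z|=1,\ \ s\in[0,1]. \tag{6}$$

Given (6), the method of continuity shows that every $z-S_s$ is invertible. The Riesz projections of $S_s$ for $\{|z|>1\}$ then depend norm continuously on $s$. Their rank is constant, and the proposition follows.

To prove (6), put

$$v_{j+1}=B_j^sv_j,\qquad w=zv_0-U_sv_n,\qquad V=\max_{0\le j\le n}\|v_j\|,\qquad W=\max_{0\le j\le n}|v_j|.$$

Thus $w=(z-S_s)v_0$.

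*Step 2: the weak norm controls the strong norm.* Each $B_j^s$ satisfies the first inequality in (4), so

$$\|v_j\|\le a^j\|v_0\|+\frac{bW}{1-a}.$$

Also $\|v_0\|\le\|w\|+2\|v_n\|$. Once $2a^n\le1/2$, these give $\|v_0\|\le2\|w\|+4bW/(1-a)$. Hence

$$V\le2\|w\|+C_0W. \tag{7}$$

*Step 3: the errors are weakly small.* For $1\le i\le n$ let

$$e_i=v_i-A(x_{i-1})v_{i-1}=s\big(A(f^{i-1}p)-A(x_{i-1})\big)v_{i-1}.$$

For large $t$, (1) gives $d(x_{i-1},f^{i-1}p)\le e^{-\theta'(t+\min(i,n-i))}$. By (2) and (4),

$$\|e_i\|\le4bV,\qquad |e_i|\le be^{-\theta'u_i}V .$$

Apply Lemma 3 at $y=x_i$, with the integer $m$ provided by Lemma 2. Using (5) and $u_i\ge\varphi(t)$, we obtain

$$|G_{x_i}(k)e_i|\le He^{-\varepsilon|k|}\big(4b\,\vartheta^{cu_i}+be^{-\theta'u_i/2}\big)V\le o(1)\,e^{-\varepsilon|k|}V. \tag{8}$$

Solve the recursion $v_i=A(x_{i-1})v_{i-1}+e_i$ forwards for the $Q$-components and backwards for the $P$-components. For $0\le j\le n$ this gives

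$$v_j=A^j(x_0)Q_0v_0+A^{j-n}(x_n)P_nv_n+\sum_{i=1}^nG_{x_i}(j-i)e_i. \tag{9}$$

By (8), the sum in (9) has weak norm $o(1)V$.

*Step 4: the boundary terms.* Taking $j=0$ and $j=n$ in (9) yields

$$|P_0v_0|\le o(1)V,\qquad |Q_nv_n|\le o(1)V.$$

Moreover,

$$zQ_0v_0=Q_0w+Q_nv_n+(Q_0U_s-Q_n)v_n,$$

and $\|Q_0U_s-Q_n\|=o(1)$. Therefore $|v_0|\le H\|w\|+o(1)V$. The identity $U_sv_n=zv_0-w$ then gives $|v_n|\le2H\|w\|+o(1)V$.

For $0\le j<n$, the first two terms in (9) are $G_{x_0}(j)v_0$ and $-G_{x_n}(j-n)v_n$. Since $x_0,x_n\in\Lambda$, Lemma 3 applies to both with $m=m_0$. We conclude that

$$W\le\big(2H\vartheta^{m_0}+o(1)\big)V+3H^2K^{m_0}\|w\|.$$

Together with (5) and (7), this gives

$$V\le\big(\tfrac12+o(1)\big)V+\big(2+3C_0H^2K^{m_0}\big)\|w\|,$$

which implies (6). ∎

### 3.4 Conclusion of the proof

Take finitely many numbers $\rho>\kappa_*$ that are not exponents. For each of them, the set $\Lambda_0\cap f^{-m_0}\Lambda_0$ has measure at least $2\mu(\Lambda_0)-1$. We can therefore arrange that these sets have an intersection of positive measure. By the theorems of Birkhoff and Egorov, the intersection contains a set $\Lambda$ of positive measure on which $\frac1n\sum_{j<n}\delta_{f^jx}\to\mu$ uniformly.

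Apply Lemma 2 to this $\Lambda$, with the smallest of the constants $c$. By Proposition 4, the resulting periodic point $p$ satisfies the spectral conclusion of Theorem A for all the chosen $\rho$ at once. By (1), $\mu_p$ is as close to $\mu$ as we wish when $t$ is large.

A diagonal argument gives one sequence $(p_k)$ that works for a countable dense set of non-exponents in $(\kappa_*,\infty)$. Any other non-exponent $\rho>\kappa_*$ lies between two members of this set with the same value of $D$. So the conclusion holds for $\rho$ too.

Finally, suppose that $\kappa_*<\rho<\gamma_i(\mu)<\rho'$, where $\rho$ and $\rho'$ are not exponents. Then $D(\rho')<i\le D(\rho)$, so $\rho<\gamma_i(p_k)<\rho'$ for large $k$. This proves Theorem A. ∎

## 4. Transfer operators

For an expanding map $g$ of $\mathbb T=\mathbb R/\mathbb Z$, let

$$\mathcal L_gv(y)=\sum_{g(y')=y}\frac{v(y')}{|g'(y')|}.$$

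**Corollary D.** *Let $r\ge1$ be an integer. Let $x\mapsto g_x\in C^{r+1}(\mathbb T,\mathbb T)$ be Hölder on $M$, or more generally $\varphi$-continuous for an admissible $\varphi$. Assume that $|g_x'|\ge\beta>1$, that $|\deg g_x|\le q$, and that $a:=\sqrt q\,\beta^{-r}<1$. Then, for every ergodic $\mu$, Theorem A applies to $A(x)=\mathcal L_{g_x}$ on the Sobolev space $H^r(\mathbb T)$, with $\kappa_*=\log a$.*

*Proof.* Use the norms $\|v\|=\sum_{j\le r}\|v^{(j)}\|_{L^2}$ and $|v|=\sum_{j<r}\|v^{(j)}\|_{L^2}$.

The Cauchy–Schwarz inequality gives $\|\mathcal L_g\|^2_{L^2\to L^2}\le\|\mathcal L_g1\|_\infty\le q$. Iterating $(\mathcal L_gv)'=\mathcal L_g((v/g')')$ gives

$$(\mathcal L_gv)^{(j)}=\mathcal L_g\Big(v^{(j)}/(g')^{j}+\sum_{i<j}c_{ij}v^{(i)}\Big),\qquad j\le r,$$

where the functions $c_{ij}$ are bounded in terms of the $C^{r+1}$ norm of $g$. This proves the first two inequalities in (4).

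For nearby $x,y$, put $\Delta=g_y-g_x$ and $g^s=g_x+s\Delta$. Testing against smooth functions shows that $\partial_s\mathcal L_{g^s}v=-(\mathcal L_{g^s}(\Delta v))'$. Hence

$$|(A(y)-A(x))v|\le C\|\Delta\|_{C^r}\|v\|,$$

which gives the third inequality.

Each map $x\mapsto A(x)v$ is bounded in $H^r$ and continuous in $H^{r-1}$. It is therefore weakly continuous in $H^r$, and measurable by Pettis' theorem.

The unit ball of $H^r$ is totally bounded for $|\cdot|$, so the iterated inequality (4) gives $\|A^n(x)\|_{\rm ic}\le2a^n$. Transfer operators preserve the integral, so $\lambda_1(\mu)\ge0$. Thus $\kappa(\mu)\le\log a<\lambda_1(\mu)$. ∎

Theorems that assume norm continuity do not cover this situation. For example, if $g_x(y)=2y+h(x)$, then $A(x)$ sends $e^{4\pi iky}$ to $e^{-2\pi ikh(x)}e^{2\pi iky}$. So $\|A(x)-A(x')\|$ exceeds a fixed positive constant whenever $h(x)-h(x')\notin\mathbb Z$.

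## 5. Proof of Theorem B

Assume that $\sum\psi(T_k)<\infty$. In particular $\psi(t)\to0$. We first work on the full shift over the alphabet $\mathcal A=\{0,1\}^3\cup\{*\}$. A symbol is *flagged* if it belongs to $\{1\}\times\{0,1\}^2$.

The cocycle will be a fixed hyperbolic matrix except at sparse *marks*, where it is essentially a quarter turn. On the support of $\mu$ the marks occur in pairs, and their effects nearly cancel. Binary counters force typical sequences of every other ergodic measure to contain unpaired marks. Small shears at those marks destroy the exponent.

### 5.1 Scales

Let $L_0=1$, let $L_1$ be a large power of $2$, and put

$$r_k=L_k/2^{k+1},\qquad L_{k+1}=2^{r_k}L_k\qquad(k\ge1).$$

By induction $L_k\ge4^{k+1}$, so $r_k\ge\sqrt{L_k}$. Hence $L_{k+1}\ge2^{\sqrt{L_k}}$, and $L_{k+2}\ge e^{L_k}$ if $L_1$ is large. If $L_1\ge T_J$, it follows that

$$\sum_{k\ge1}\psi(L_k)\le2\sum_{j\ge J}\psi(T_j).$$

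Let $m_k$ be the least multiple of $L_{k-1}$ with $m_k\ge2\varphi(10L_k)+1$. Then $m_k/L_k\le20\psi(L_k)+2L_{k-1}/L_k$. Taking $L_1$ large, we obtain

$$\sum_{k\ge1}\frac{m_k}{L_k}\le\frac1{100}. \tag{10}$$

In particular $L_{k-1}\le m_k\le L_k/100$, so $(m_k)$ is strictly increasing.

### 5.2 Model sequences

Let $\mathbb Z_2$ be the group of 2-adic integers. Define the three coordinates of $\sigma:\mathbb Z_2\to\{0,1\}^3$ as follows.

1. The first is $1$ exactly when $z\equiv L_k/2$ or $z\equiv L_k/2+m_k \pmod{L_k}$ for some $k\ge1$.
2. The second is $1$ exactly when $z\equiv0\pmod{L_1}$.
3. If $z\neq0$ has 2-adic valuation $k\ge1$, write $z=qL_k+2^k(2s+1)$ with $q\in\mathbb Z_2$ and $0\le s<r_k$. The third coordinate is then the coefficient of $2^s$ in the binary expansion of $q$. For all other $z$ it is $0$.

Let $\xi(z)=(\sigma(z+n))_{n\in\mathbb Z}$. Let $X$ be the closure of $\xi(\mathbb Z_2)$, and let $\mu$ be the image of Haar measure under $\xi$. This measure is ergodic for the shift.

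An *ideal pair of $z$ of level $k$* is a set $\{i,i+m_k\}\subset\mathbb Z$ with $z+i\equiv L_k/2\pmod{L_k}$. Its *start* is $i$, its *span* is $[i,i+m_k]$, and its *zone* is $[i-L_k/4,\,i+L_k/4]$. The flagged positions of $\xi(z)$ are exactly the elements of the ideal pairs of $z$.

An element $n$ of an ideal pair of level $k$ satisfies $z+n\equiv0\pmod{L_{k-1}}$ and $z+n\not\equiv0\pmod{L_k}$. This has two consequences:

* distinct ideal pairs of $z$ are disjoint;
* the zone of an ideal pair of level $k$ meets no other ideal pair of level at least $k$.

**Lemma 5.** *If $\xi(z)$ and $\xi(z')$ agree on $2L_k$ consecutive positions, then $z\equiv z'\pmod{L_{k+1}}$.*

*Proof.* The second coordinate gives $z\equiv z'\pmod{L_1}$. Suppose that $z\equiv z'\pmod{L_j}$ with $j\le k$. The given positions include a block $n,\dots,n+L_j-1$ with $z+n=qL_j$ and $z'+n=q'L_j$. The third coordinates in this block show that $q\equiv q'\pmod{2^{r_j}}$. Thus $z\equiv z'\pmod{L_{j+1}}$. ∎

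**Lemma 6.** *The subshift $X$ has zero entropy and no periodic points. Its only invariant probability measure is $\mu$.*

*Proof.* The definitions show that

$$\text{if }2^k\nmid z,\text{ then }\sigma(z)\text{ depends only on }z\bmod L_k. \tag{11}$$

So $X$ has at most $L_k8^{L_k/2^k}$ words of length $L_k$, and its entropy is zero.

By Lemma 5, the map $\xi(z)\mapsto z$ is well defined and uniformly continuous. It extends to a continuous map $\pi:X\to\mathbb Z_2$ that intertwines the shift with $z\mapsto z+1$. Hence $X$ has no periodic points, and each of its invariant probability measures projects to Haar measure.

By (11), $\sigma$ is continuous away from $0$. Therefore $x=\xi(\pi x)$ whenever $\pi x\notin\mathbb Z$. This gives uniqueness of the invariant measure. ∎

### 5.3 Marks and pairs of an arbitrary sequence

Let $x\in\mathcal A^{\mathbb Z}$. A position $n$ is a *mark* of $x$ if $x_n$ is flagged, or if none of $x_{n-L_1},\dots,x_n$ is flagged. Every sequence has marks.

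A set $\{i,i+m_k\}$ is a *pair of $x$ of level $k$* if it is an ideal pair of some $z$ such that $x$ and $\xi(z)$ agree on $[i-3L_k,\,i+3L_k]$. Such a $z$ is a *model* of the pair. Starts, spans and zones are defined as before. A mark that belongs to no pair is *free*.

**Lemma 7.** *Suppose that $x$ has a pair of level $k$ with start $i$ and model $z$. Let $I=[i-2L_k,\,i+2L_k]$.*

(a) *In $I$, the marks of $x$ are exactly the flagged positions of $\xi(z)$.*

(b) *A pair of $x$ of level $j\le k$ that starts in $I$ is an ideal pair of $z$. All its models are congruent to $z$ modulo $L_{j+1}$.*

(c) *Every mark in the zone, other than $i$ and $i+m_k$, belongs to a pair of $x$ of level less than $k$.*

(d) *Distinct pairs of $x$ are disjoint.*

*Proof.* (a) For $n\in I$, the sequences $x$ and $\xi(z)$ agree on $[n-L_1,n]$. This interval contains a flagged position of $\xi(z)$.

(b) The windows that define the two pairs overlap in at least $3L_j$ consecutive positions. Apply Lemma 5.

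(c) By (a), the mark belongs to an ideal pair of $z$, necessarily of some level $j<k$. That ideal pair starts in $I$, and $3L_j\le L_k$. So it is a pair of $x$ with model $z$.

(d) If two pairs meet, apply (b) to one of maximal level. Both are then ideal pairs of the same $z$, so they coincide. ∎

**Lemma 8.** *If $x$ has no free marks, then $x\in X$.*

*Proof.* The sequence $x$ has at least one pair. Consider any pair, with level $k$, start $i$ and model $z$.

By Lemma 7(a), $i'=i\pm L_k$ is a mark. It belongs to a pair of some level $j$, whose start is within $L_k+m_j\le2L_{\max(j,k)}$ of $i$. By Lemma 7(b), both pairs are ideal pairs of a single $z'$. The set $\{i',i'+m_k\}$ is also an ideal pair of $z'$, so by disjointness it is the pair containing $i'$.

By induction, every point of $i+L_k\mathbb Z$ starts a pair of $x$ of level $k$. By Lemma 7(b), the models of all these pairs are congruent to $z$ modulo $L_{k+1}$.

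Choose $n$ with $z+n\equiv L_{k+1}/2\pmod{L_{k+1}}$. One of the pairs just found starts within $L_k$ of $n$. In its model, $n$ starts an ideal pair of level $k+1$. By Lemma 7(a), $n$ is a mark of $x$. By Lemma 7(b) and disjointness of ideal pairs, the pair of $x$ containing $n$ has level greater than $k$.

Thus, for infinitely many $k$, a pair of level $k$ starts in $[-L_k,L_k]$. For each such $k$, the sequence $x$ agrees with an element of $\xi(\mathbb Z_2)$ on $[-2L_k,2L_k]$. Hence $x\in X$. ∎

### 5.4 The cocycle

Let

$$\mathsf D=\begin{pmatrix}e&0\\0&e^{-1}\end{pmatrix},\qquad \mathsf R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

Attach $\mathsf R$ to each mark of $x$, and $\mathsf D$ to every other position.

**Lemma 9.** *Let $i<i'$ be consecutive free marks, and put $\ell=i'-i-1$. The ordered product of the matrices attached to the positions in $(i,i')$ is $\pm\operatorname{diag}(e^S,e^{-S})$, where $S\ge\ell/2$.*

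We call $S$ the *weight* of the gap $(i,i')$.

*Proof.* By Lemma 7(c), zones contain no free marks. So a pair that meets $(i,i')$ has its whole zone in $(i,i')$. By Lemma 7(d), the number of marks in $(i,i')$ is even, and the product has the stated form. A non-mark contributes $+1$ to $S$ if it is preceded in $(i,i')$ by an even number of marks, and $-1$ otherwise. Marks contribute $0$.

By Lemma 7(c) and (d), starts of distinct pairs of level $k$ are more than $L_k/4$ apart. Since their zones lie in $(i,i')$, there are at most $4\ell/L_k$ such pairs in the gap. By (10), the spans of all pairs in the gap cover at most

$$\sum_k\frac{4\ell(m_k+1)}{L_k}\le\frac{\ell}{4}$$

positions. Every remaining position contributes $+1$. Hence $S\ge\ell/2$. ∎

If $0$ is a free mark of $x$ and there is a next free mark, let $\alpha_+(x)=e^{-S}$, where $S$ is the weight of the gap between them. Otherwise let $\alpha_+(x)=0$. Define $\alpha_-(x)$ in the same way, using the previous free mark. Set

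$$A(x)=\begin{cases}\mathsf D&\text{if $0$ is not a mark of $x$},\\[4pt]
\begin{pmatrix}1&\alpha_+(x)\\0&1\end{pmatrix}\mathsf R\begin{pmatrix}1&0\\-\alpha_-(x)&1\end{pmatrix}&\text{if $0$ is a mark of $x$.}\end{cases}$$

Note that $A(x)=\mathsf R$ when $0$ is a mark that belongs to a pair.

**Lemma 10.** *The map $A$ is $\varphi$-continuous.*

*Proof.* Let $x$ and $y$ agree on $(-n,n)$, with $n$ large. Choose $k\ge1$ such that $10L_k\le n<10L_{k+1}$. Then $x$ and $y$ have the same marks in $[-n/2,n/2]$. They also have the same pairs of level at most $k$ starting in that interval.

We claim that $\alpha_+(x)>e^{-\varphi(n)}$ implies $\alpha_+(y)=\alpha_+(x)$.

Under this assumption, $0$ is a free mark of $x$. By Lemma 9, the next free mark $i'$ satisfies

$$0<i'<2\varphi(n)+1\le\min(m_{k+1},\,n/4).$$

The pairs of $x$ inside $(0,i')$ therefore have level at most $k$, so they are also pairs of $y$. It remains to show that the marks $0$ and $i'$ are free in $y$.

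Neither belongs to a pair of $y$ of level at most $k$, because that would also be a pair of $x$. Suppose that one of them belongs to a pair of $y$, and choose such a pair with the least possible level $j>k$. The other of the two marks is not in this pair, since $i'<m_{k+1}\le m_j$. It lies in the zone of the pair, since its distance from the start is less than $2m_j\le L_j/4$. By Lemma 7(c), it belongs to a pair of level less than $j$. This contradicts the choice of $j$ and proves the claim.

Exchanging $x$ and $y$, we obtain $|\alpha_+(x)-\alpha_+(y)|\le e^{-\varphi(n)}$. The same argument applies to $\alpha_-$. Since $0\le\alpha_\pm\le1$, it follows that $\|A(x)-A(y)\|\le Ce^{-\varphi(n)}$. ∎

### 5.5 The exponents

*The measure $\mu$.* The marks of $\xi(z)$ are its flagged positions, and every ideal pair of $z$ is a pair of $\xi(z)$. So $\xi(z)$ has no free marks, and only $\mathsf D$ and $\mathsf R$ occur along its orbit.

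Let $\Omega\subset\mathbb Z_2$ be the set of $z$ for which $0$ lies in the span of an ideal pair. Its Haar measure is at most $\sum(m_k+1)/L_k\le1/50$.

Suppose that $z\notin\Omega$, $j\ge0$ and $z+j\notin\Omega$. Then $j$ is not a mark of $\xi(z)$, and $[0,j)$ contains an even number of marks. Counting as in Lemma 9 gives

$$\log\|A^n(\xi(z))(1,0)^{\mathsf T}\|\ge n-2\,\#\{0\le j<n:\ z+j\in\Omega\}.$$

By Birkhoff's theorem, $\lambda_1(\mu)\ge24/25$.

*Other measures.* Let $\nu\ne\mu$ be ergodic. By Lemmas 6 and 8, the set of $x$ for which $0$ is a free mark has positive $\nu$-measure. Almost every $x$ in this set has infinitely many positive free marks.

Take such an $x$. Let $i'$ be its next free mark and $S$ the weight of the gap. Then

$$A(x)\binom{1}{\alpha_-(x)}=\binom{e^{-S}}{1}.$$

By Lemma 9,

$$A^{i'}(x)\binom1{\alpha_-(x)}=\pm\binom1{e^{-S}}=\pm\binom1{\alpha_-(f^{i'}x)} .$$

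Inductively, the image of this vector has Euclidean norm in $[1,\sqrt2]$ at every later free mark. By Oseledets' theorem, $0$ is an exponent of $\nu$. The two exponents sum to zero, so $\lambda_1(\nu)=0$.

This proves Theorem B for $\Sigma=\mathcal A^{\mathbb Z}$.

### 5.6 Arbitrary mixing subshifts of finite type

We use Krieger's embedding theorem [Kr]. It states that a subshift $X$ embeds in a mixing subshift of finite type $\Sigma$ if $h_{\rm top}(X)<h_{\rm top}(\Sigma)$ and, for every $n$, $X$ has no more points of least period $n$ than $\Sigma$ has.

An infinite mixing subshift of finite type has positive entropy. By Lemma 6, there is therefore an embedding $\iota:X\to\Sigma$. Choose $r$ such that $\iota$ and $\iota^{-1}$ are block codes of radius $r$.

Define a block code $\Pi:\Sigma\to\mathcal A^{\mathbb Z}$ as follows. If the word $y_{[n-2r,n+2r]}$ occurs in $\iota(X)$, let $(\Pi y)_n$ be given by the local rule of $\iota^{-1}$. Otherwise let $(\Pi y)_n=*$.

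Then $\Pi\circ\iota$ is the identity on $X$. If $\Pi y\in X$, then $\Pi y$ contains no $*$, so every word of $y$ of length $4r+1$ occurs in $\iota(X)$. Composing the two local rules gives $\iota(\Pi y)=y$. Thus $\Pi^{-1}(X)=\iota(X)$, and $\iota_*\mu$ is the only invariant measure that $\Pi$ maps to $\mu$.

By (2), $\varphi(n)-\varphi(n-2r)$ is bounded for large $n$. Hence $A\circ\Pi$ is $\varphi$-continuous. Its exponent for an ergodic measure $\nu$ equals the exponent of $A$ for $\Pi_*\nu$. This is positive for the non-periodic measure $\nu=\iota_*\mu$ and zero for every other ergodic measure. Theorem B is proved. ∎

## References

[Ba] L. Backes, *On the periodic approximation of Lyapunov exponents for semi-invertible cocycles*, arXiv:1612.04159.

[BD] L. Backes, D. Dragičević, *Periodic approximation of exceptional Lyapunov exponents for semi-invertible operator cocycles*, Ann. Acad. Sci. Fenn. Math. 44 (2019), 183–209; arXiv:1708.00487.

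[BLR] L. Backes, B. Rilho Lemos, B. Rocha, *Periodic approximation of Lyapunov exponents for cocycles admitting invariant holonomies*, arXiv:2608.23481.

[Bo] J. Bochi, *An isolated Lyapunov exponent*, arXiv:2503.23054.

[BV] C. Bocker-Neto, M. Viana, *Continuity of Lyapunov exponents for random two-dimensional matrices*, Ergodic Theory Dynam. Systems 37 (2017).

[FLQ] G. Froyland, S. Lloyd, A. Quas, *A semi-invertible Oseledets theorem with applications to transfer operator cocycles*, Discrete Contin. Dyn. Syst. 33 (2013); arXiv:1001.5313.

[GTQ] C. González-Tokman, A. Quas, *A semi-invertible operator Oseledets theorem*, Ergodic Theory Dynam. Systems 34 (2014); arXiv:1105.5609.

[Ka] B. Kalinin, *Livšic theorem for matrix cocycles*, Ann. of Math. 173 (2011), 1025–1042.

[KS1] B. Kalinin, V. Sadovskaya, *Periodic approximation of Lyapunov exponents for Banach cocycles*, arXiv:1608.05757.

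[KS2] B. Kalinin, V. Sadovskaya, *Lyapunov exponents of cocycles over non-uniformly hyperbolic systems*, arXiv:1707.05892.

[KL] G. Keller, C. Liverani, *Stability of the spectrum for transfer operators*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 141–152.

[Kr] W. Krieger, *On the subsystems of topological Markov chains*, Ergodic Theory Dynam. Systems 2 (1982), 195–202.

[ZC] R. Zou, Y. Cao, *Horseshoes and Lyapunov exponents for Banach cocycles over nonuniformly hyperbolic systems*, arXiv:1902.05768.
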